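# Choosability of complete bipartite graphs: a short proof of Zhu's theorem, and the sharp constant for lists of size two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that, for fixed $r$, the $(r,k)$-choosability of $K_{m,n}$ is determined up to a constant factor by $\xi=m(\log n)^{r-1}/k^r$. We give a one-page deterministic proof with a better constant. Its main step is that a function which is convex in each variable attains its maximum on a cube at a vertex. By a second elementary argument we show that the best constant for $r=2$ is $\log 2$, as Zhu conjectured.

## 1. Introduction

Let $K_{m,n}$ have parts $A$ and $B$, with $|A|=m$ and $|B|=n$. Following Alon, Cambie and Kang [1], call it *$(r,k)$-choosable* if it can be properly coloured from every assignment of lists of size $r$ on $A$ and size $k$ on $B$. All parameters are positive integers, and logarithms are natural unless a base is shown.

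Fix $r$. Call $(m,n,k)$ **bad** if $K_{m,n}$ is not $(r,k)$-choosable, and put
$$
\xi=\xi(m,n,k)=\frac{m(\log n)^{r-1}}{k^r},
\qquad
\xi_r=\inf\{\xi(m,n,k):(m,n,k)\text{ is bad}\}.
$$
For $r=1$, read $\xi=m/k$. In the notation of [6], $(r,k,m,n)=(k_A,k_B,\Delta_B,\Delta_A)$ and $\xi_r=\xi_m(k_A)$.

The main theorem of Zhu [6] is the following.

**Theorem 1.** *For every $r$ there are constants $C_1,C_2>0$ such that, whenever $n\ge r$ and $m\ge k$, the graph $K_{m,n}$ is $(r,k)$-choosable if $\xi<C_1$ and is not $(r,k)$-choosable if $\xi>C_2$.*

### Previous results

The non-choosability half comes from a simple construction, which gives $C_2=2^{2r-1}(\log r)^{r-1}$ [6]. The work lies in the other half. The classical argument, which splits the colours at random between the two parts and takes a union bound (see [1, 2]), loses a factor of $\log n$.

Alon, Cambie and Kang [1] avoid this loss by repairing the random split. Markov's inequality bounds the number of repairs, and a Chernoff bound shows that every list on $B$ survives them. With suitable parameters their criterion already gives some constant $C_1$. This is the shortest earlier route to Theorem 1 that I know.

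Zhu optimizes that procedure for large $n$, and then removes the restriction on $n$ by a tensor power argument. He obtains
$$
C_1=\alpha(r):=\max_{0\le u\le 1}u(1-u+u\log u)^{r-1}.
$$

For $r=2$ he proves the stronger estimate $\frac12\log3\le\xi_2\le\log2$. The lower bound uses a random greedy algorithm, a recursion for its failure probability, a degree reduction, and a four-variable inequality proved in an appendix. He conjectures that $\xi_2=\log 2$. I know of no later improvement of these lower bounds.

### What is new

Section 2 proves Theorem 1 with no repair step, tail estimate or tensor power. For $r\ge2$ it gives the same $C_2$, by Zhu's construction, and
$$
C_1=\frac{(r-1)^{r-1}}{r^r}=\max_{0\le u\le1}u(1-u)^{r-1}>\alpha(r).
$$
That section is the whole proof, and it relies on no cited result.

Section 3 replaces the analysis for $r=2$ by a short argument that proves Zhu's conjecture.

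**Theorem 2.** *If $n<2^{k^2/m}$, then $K_{m,n}$ is $(2,k)$-choosable. Moreover, $\xi_2=\log2$.*

For completeness, Section 4 derives Zhu's two asymptotic formulas by a condensed version of his method. His separate result on growth as $r\to\infty$ is not treated here.

## 2. Proof of Theorem 1

Given a list assignment, let $V$ be the set of colours in the lists. Let $\mathcal A$ and $\mathcal B$ be the families of lists on $A$ and on $B$. Families are always counted with multiplicity.

Call $I\subseteq V$ *independent* if it contains no member of $\mathcal A$. A proper colouring exists if and only if some independent set meets every member of $\mathcal B$. Indeed, given such a set $I$, colour $B$ from $I$ and $A$ from $V\setminus I$. Conversely, take $I$ to be the set of colours used on $B$.

A bad triple stays bad if $m$ or $n$ increases, or if $k$ decreases. Every bad triple has $m\ge k$, since otherwise any colouring of $A$ extends to $B$.

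If $r=1$, every triple with $m\ge k$ is bad: give $k$ vertices of $A$ the singletons of one list on $B$. So $C_1=C_2=1$ works. From now on let $r\ge2$.

**Lemma 3.** *If $(m,n,k)$ is bad, then $(1-p^r)^m\le n(1-p)^k$ for every $p\in[0,1]$.*

*Proof.* Take lists that admit no colouring. For $x\in[0,1]^V$ put
$$
F(x)=\prod_{R\in\mathcal A}\Bigl(1-\prod_{v\in R}x_v\Bigr)-\sum_{S\in\mathcal B}\ \prod_{v\in S}(1-x_v).
$$
As a function of any one coordinate, the sum is affine. The first term is a product of nonnegative, nonincreasing affine functions, so its second derivative is nonnegative by the product rule. Thus $F$ is convex in each coordinate, and it attains its maximum at the indicator vector of some $I\subseteq V$.

If $I$ is not independent, the first term is $0$. If $I$ is independent, it misses some $S\in\mathcal B$, so the sum is at least $1$. In either case the maximum is at most $0$. In particular, $F(p,\dots,p)\le0$. ∎

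**Small $\xi$ implies choosability.** Suppose $(m,n,k)$ is bad. Since $m\ge k$, we can define $p\in(0,1)$ by $p^{r-1}=k/(rm)$. Bernoulli's inequality says that $(1-p)^\theta\le1-\theta p$ for $0\le\theta\le1$. Taking $\theta=p^{r-1}$ and applying Lemma 3 gives
$$
(1-p)^{k/r}\le(1-p^r)^m\le n(1-p)^k .
$$
Since $-\log(1-p)\ge p$, it follows that $\log n\ge pk(r-1)/r$. Therefore
$$
\xi\ \ge\ \frac{mp^{r-1}}{k}\Bigl(\frac{r-1}{r}\Bigr)^{r-1}=\frac{(r-1)^{r-1}}{r^r}=C_1 .
$$

**Large $\xi$ implies non-choosability.** We use the construction from [6]. Take $t$ disjoint groups of colours, each split into $r$ blocks of size $a$. Let $\mathcal A$ consist of the sets formed by choosing a group and one colour from each of its blocks. Let $\mathcal B$ consist of the unions of one block from each group. An independent set misses a block in each group, and hence misses a member of $\mathcal B$. Thus
$$
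(ta^r,\ r^t,\ ta)\quad\text{is bad.}\tag{1}
$$

Now let $n\ge r$, $m\ge k$ and $\xi>C_2=2^{2r-1}(\log r)^{r-1}$. Choose
$$
t=\min\{k,\lfloor\log_r n\rfloor\}\ge1,\qquad a=\lceil k/t\rceil\le 2k/t.
$$
Then $r^t\le n$ and $ta\ge k$. If $t=k$, then $ta^r=k\le m$. Otherwise $t\ge\frac12\log_r n$, and
$$
ta^r\le\frac{2^rk^r}{t^{r-1}}\le \frac{C_2k^r}{(\log n)^{r-1}}<m .
$$
By (1) and monotonicity, $(m,n,k)$ is bad. This proves Theorem 1. ∎

*Remark.* Lemma 3 can also be read off from Harris's correlation inequality [3], which suggested it. A set containing each colour independently with probability $p$ contains no member of $\mathcal A$ with probability at least $(1-p^r)^m$. It misses some member of $\mathcal B$ with probability at most $n(1-p)^k$. Comparing these two probabilities, even when both are tiny, is what makes repairs unnecessary.

## 3. The sharp constant for $r=2$

When $r=2$, the lists on $A$ are the edges of a graph on the colours. We prove a weighted statement about graphs. Write $x(S)=\sum_{v\in S}x_v$, and let $N(v)$ be the set of neighbours of $v$.

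**Proposition 4.** *Let $H$ be a finite simple graph on $V$. Let $\mathcal B$ be a finite family of subsets of $V$ such that every independent set of $H$ is disjoint from some member of $\mathcal B$. Then, for every $x\in[0,1]^V$,*
$$
Z(x):=\sum_{S\in\mathcal B}16^{\,Q(x)-x(S)}\ge1,
\qquad\text{where}\quad Q(x)=\sum_{uv\in E(H)}x_ux_v .
$$

*Proof of Theorem 2 from Proposition 4.* Let $(m,n,k)$ be bad, and take lists that admit no colouring. The graph formed by the lists on $A$ has at most $m$ edges. Set every $x_v$ equal to $k/(2m)$, which is at most $1/2$. Then
$$
1\le Z(x)\le n\,16^{-k^2/(4m)}=n\,2^{-k^2/m}.
$$
So $n\ge2^{k^2/m}$, that is, $\xi\ge\log2$. Every triple in (1) attains equality. ∎

The proof of the proposition uses one numerical inequality. Put $\lambda=\log16$, and note that $\lambda<3$.

**Lemma 5.** *If $0<a\le\frac12$ and $0\le b\le1-a$, then $1-a+b(16^a-1)\le16^{ab}$.*

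*Proof.* We must show that the following quantity is at most $1$:
$$
\frac{b(16^a-1)-(16^{ab}-1)}{a}
=\sum_{j\ge2}\frac{\lambda^j}{j!}a^{j-1}(b-b^j)
=b(1-b)\sum_{j\ge2}\frac{\lambda^j}{j!}\sum_{i=0}^{j-2}(ab)^i a^{j-1-i}.
$$
We have $b(1-b)\le\frac14$, $ab\le\frac14$ and $a\le\frac12$. So each term on the right is at most its value at $a=b=\frac12$. At that point the left side equals $1$. ∎

We also borrow two classical devices. One is shifting weight between two vertices, as in Motzkin and Straus [4]. The other is deleting a vertex together with its neighbours, as in Shearer [5] and in Zhu's recursion.

*Proof of Proposition 4.* Take a counterexample with $|V|$ least, and let $x$ minimize $Z$ on $[0,1]^V$. Write $Z=Z(x)<1$.

The empty set is independent, so $\mathcal B$ is nonempty. Hence $V\ne\varnothing$, since otherwise $Z=|\mathcal B|\ge1$. Also every $x_v$ is positive, since otherwise deleting $v$ from $H$ and from all members of $\mathcal B$ gives a smaller counterexample.

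Choose $S\in\mathcal B$ at random, with probability proportional to $16^{-x(S)}$. For each vertex $v$ put
$$
d_v=x(N(v)),\qquad Y_v=x(S\cap N(v)).
$$
Let $D_v$ be the sum of $x_ux_w$ over all edges $uw$ that meet $N(v)$. This includes the edges at $v$.

**Step 1: deleting a neighbourhood.** Delete $v$ and $N(v)$ from $H$, and take the family
$$
\{T\setminus N(v):T\in\mathcal B,\ v\notin T\}.
$$
This pair satisfies the hypothesis, because adding $v$ to an independent set of the smaller graph gives an independent set of $H$. By minimality,
$$
1\le\sum_{T\in\mathcal B,\ v\notin T}16^{\,Q(x)-D_v-x(T\setminus N(v))}
=Z\cdot16^{-D_v}\,\mathbb E\bigl[\mathbf 1_{v\notin S}16^{Y_v}\bigr].
$$
Since $Z<1$, we obtain
$$
\mathbb E\bigl[\mathbf 1_{v\notin S}16^{Y_v}\bigr]>16^{D_v}\qquad\text{for every }v.\tag{2}
$$
In particular, $\mathbb P(v\in S)<1$ and $v$ is not isolated.

**Step 2: first derivatives.** We have
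$$
\partial Z/\partial x_v=\lambda Z\,\bigl(d_v-\mathbb P(v\in S)\bigr).
$$
As $x$ is a minimizer and $x_v>0$, this derivative is at most $0$. So $d_v\le\mathbb P(v\in S)<1$ for all $v$. Each $v$ has a neighbour $u$, whence $x_v\le d_u<1$. Thus $x$ is an interior point of the cube, and
$$
d_v=\mathbb P(v\in S)\qquad\text{for every }v.\tag{3}
$$

**Step 3: $H$ has no triangle.** Let $uv$ be an edge, and put $W=\mathbf 1_{u\in S}-\mathbf 1_{v\in S}$. Add $s$ to $x_u$ and subtract $s$ from $x_v$. Then $Q$ changes by $s(d_u-d_v)-s^2$, and $x(S)$ changes by $sW$. By (3), the new value of $Z$ is
$$
Z\cdot\mathbb E\exp\bigl(-\lambda s(W-\mathbb EW)-\lambda s^2\bigr).
$$
Its second derivative at $s=0$ is $Z(\lambda^2\operatorname{Var}W-2\lambda)$, which must be nonnegative. Hence
$$
\mathbb P(S\text{ contains exactly one of }u,v)=\mathbb E[W^2]\ge\operatorname{Var}W\ge\frac2\lambda>\frac23 .
$$
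A set separates the ends of at most two edges of a triangle, so $H$ is triangle-free. Therefore no edge lies inside $N(v)$, and (3) gives
$$
D_v=\sum_{u\in N(v)}x_ud_u=\mathbb EY_v.\tag{4}
$$

**Step 4: a vertex of least weighted degree violates (2).** Choose $v$ with $a:=d_v$ least. Then $a>0$, $\ 0\le Y_v\le a$ and $\mathbb P(v\notin S)=1-a$. By (4), $D_v\ge a^2$.

If $a\ge\frac12$, then
$$
\mathbb E\bigl[\mathbf 1_{v\notin S}16^{Y_v}\bigr]\le\tfrac12\,16^a=16^{a-1/4}\le16^{a^2}\le16^{D_v}.
$$

If $a<\frac12$, put $b=\mathbb E[\mathbf 1_{v\notin S}Y_v]/a$. Then $0\le b\le1-a$, and $ab\le D_v$ by (4). Convexity gives $16^y\le1+(y/a)(16^a-1)$ for $0\le y\le a$. So by Lemma 5,
$$
\mathbb E\bigl[\mathbf 1_{v\notin S}16^{Y_v}\bigr]\le1-a+b(16^a-1)\le16^{ab}\le16^{D_v}.
$$

Both cases contradict (2). ∎

## 4. The asymptotic formulas

For $n\ge r$, let $M(n,k)$ be the least $m$ for which $(m,n,k)$ is bad. It exists by (1) with $t=1$. The following statements, and the product construction used to prove them, are due to Zhu [6].

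**Corollary 6.** *Fix $r$.*

1. *For each $n\ge r$ there is $c(n)>0$ with $M(n,k)\sim c(n)k^r$ as $k\to\infty$. Moreover, $c(n)\sim\xi_r/(\log n)^{r-1}$ as $n\to\infty$.*
2. *As $k\to\infty$, the least $n$ for which $K_{n,n}$ is not $(r,k)$-choosable is asymptotic to $L:=\xi_rk^r/(r\log k)^{r-1}$.*

*Proof.* For $r=1$ we have $M(n,k)=k$ and $\xi_1=1$, so both claims hold. Let $r\ge2$. By Section 2, $\xi_r>0$. In particular, every bad triple has $n\ge2$.

We first show that, for positive integers $a$ and $t$,
$$
(m_0,n_0,k_0)\text{ bad}\quad\Longrightarrow\quad(ta^rm_0,\ n_0^t,\ tak_0)\text{ bad}.\tag{5}
$$
Start with lists that admit no colouring, and replace each colour by $a$ clones. Replace each member of $\mathcal A$ by the $a^r$ sets that take one clone of each of its colours. Replace each member of $\mathcal B$ by the set of all clones of its colours. An independent set projects to an independent set of the original system, so it still misses a member of $\mathcal B$.

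Now take $t$ disjoint copies of this system. Keep all the $A$-lists, and use as $B$-lists all unions of one $B$-list from each copy. An independent set misses a $B$-list in each copy, and hence misses their union. This proves (5).

Next we claim that
$$
M(n,k)\sim\frac{\xi_rk^r}{(\log n)^{r-1}}
\qquad\text{when }n\to\infty\text{ and }k/\log n\to\infty.\tag{6}
$$
The lower bound is the definition of $\xi_r$. For the upper bound, fix a bad triple $(m_0,n_0,k_0)$. Apply (5) with $t=\lfloor\log n/\log n_0\rfloor$ and $a=\lceil k/(tk_0)\rceil$. Both tend to infinity, so
$$
M(n,k)\le ta^rm_0\sim\xi(m_0,n_0,k_0)\,\frac{k^r}{(\log n)^{r-1}}.
$$
Taking the infimum over bad triples proves (6).

For part 1, taking $t=1$ in (5) gives $M(n,k)\le\lceil k/k_0\rceil^rM(n,k_0)$ for every $k_0$. Hence $M(n,k)/k^r$ converges to its infimum $c(n)$, which is at least $\xi_r/(\log n)^{r-1}>0$. For each $n$, choose $k\ge n$ with $M(n,k)/k^r\le(1+1/n)c(n)$. Then (6) gives the asymptotic formula for $c(n)$.

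For part 2, fix $\gamma>0$ and put $n=\lceil\gamma L\rceil$. Then $\log n\sim r\log k$, so $M(n,k)\sim L$ by (6). For large $k$, the triple $(n,n,k)$ is therefore bad if $\gamma>1$ and not bad if $\gamma<1$. Monotonicity finishes the proof. ∎

Theorem 2 makes these formulas explicit for $r=2$. In particular, the least $n$ for which $K_{n,n}$ is not $(2,k)$-choosable is
$$
(1+o(1))\,\frac{k^2}{2\log_2k}.
$$
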